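\documentclass[11pt,oneside]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ve}{\varepsilon_n}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Face numbers of randomly ordered sums]{Distribution-free concentration of the face numbers of randomly ordered sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Put $n$ vectors of $\R^d$ in some order and take the convex hull of their partial sums. For vectors in general position, the number of $q$-dimensional faces, averaged over the $n!$ orderings, is known not to depend on the vectors. We prove that almost every individual ordering attains this average to first order, for all $d$ and $q$, with an error bound that depends only on $n$ and $d$. Equivalently, the face numbers of the convex hull of any walk with exchangeable steps in general position obey one and the same law of large numbers. No independence, symmetry, moment condition or scaling limit is assumed. The proof is based on a stick-breaking bound for the probability that a walk attains its maxima in several directions simultaneously.
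\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_n$ be random vectors in $\R^d$, where $n\ge d\ge2$, and put $S_t=X_1+\dots+X_t$. Denote by $f_q$ the number of $q$-dimensional faces of the polytope $\operatorname{conv}(S_0,\dots,S_n)$, where $S_0=0$.

\begin{asm}\label{asm}
The steps $X_1,\dots,X_n$ are exchangeable, and $S_{t_1},\dots,S_{t_d}$ are a.s.\ linearly independent whenever $1\le t_1<\dots<t_d\le n$.
\end{asm}

Under this assumption the mean of $f_q$ does not depend on the law of the steps. This was proved by Baxter~\cite{Bax} in 1961 for $d=2$, by Barndorff-Nielsen and Baxter~\cite{BNB} for $q=d-1$, and by Kabluchko, Vysotsky and Zaporozhets~\cite[Thm~1.2]{KVZ} in general. In terms of the Stirling numbers of the first and second kind, for $0\le q<d$,
\begin{equation}\label{eq:mean}
\E f_q=\frac{2\,q!}{n!}\sum_{i\ge0}\genfrac[]{0pt}{}{n+1}{d-2i}\genfrac\{\}{0pt}{}{d-2i}{q+1}
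=c_{d,q}(\log n)^{d-1}+O\big((\log n)^{d-2}\big),
\end{equation}
where $c_{d,q}=\frac{2\,q!}{(d-1)!}\genfrac\{\}{0pt}{}{d}{q+1}$.

The counting arguments behind~\eqref{eq:mean} treat one face at a time and say nothing about the correlations between faces. Moreover, Assumption~\ref{asm} allows a drift, arbitrarily heavy tails, dependent steps and a different geometry on every time scale. It is therefore not clear what a single hull looks like: \emph{is the universal mean in~\eqref{eq:mean} always the typical value?} We show that it is.

\subsection{Contribution}
Our main result needs exactly the hypothesis under which~\eqref{eq:mean} was proved.

\begin{thm}\label{thm:main}
For every $d\ge2$ there is a constant $C_d$ such that, under Assumption~\ref{asm},
\[
\E\left|\frac{f_q}{(\log n)^{d-1}}-c_{d,q}\right|\le C_d(\log n)^{-1/(2d+4)}\qquad\text{for all }0\le q<d.
\]
\end{thm}

Since the constant does not depend on the law of the steps, the theorem has a purely combinatorial form. Say that $x_1,\dots,x_n\in\R^d$ are in \emph{general position} if their sums over any $d$ disjoint nonempty sets of indices are linearly independent. Applying Theorem~\ref{thm:main} and Markov's inequality to a uniform ordering gives the following.

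\begin{cor}\label{cor:det}
Let $x_1,\dots,x_n\in\R^d$ be in general position and $\epsilon>0$. The proportion of the $n!$ orderings for which $|f_q-c_{d,q}(\log n)^{d-1}|>\epsilon(\log n)^{d-1}$ is at most $C_d\,\epsilon^{-1}(\log n)^{-1/(2d+4)}$.
\end{cor}

Thus, however the vectors are chosen, almost every ordering produces about $2\log n$ vertices in the plane. In $\R^3$ it produces about $(\log n)^2$ vertices, $3(\log n)^2$ edges and $2(\log n)^2$ facets. We do not determine the best exponent in Theorem~\ref{thm:main}; for $d=2$ it is at most $1/2$ (see Section~\ref{sec:ex}).

We start from the idea on which Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo~\cite{GMU} base their simulation of L\'evy extrema. The maximum of a path is described by its increments over a uniform stick-breaking of the time interval. The sticks shrink geometrically, and what is left when one is removed behaves as the same process on a shorter interval. We use two multidimensional forms of this idea. First, deleting the steps spanned by a facet leaves an unconditioned walk (Proposition~\ref{prop:insert}). Second, a walk is no more likely to attain its maxima in several directions simultaneously than the sticks are to leave these directions unseparated (Proposition~\ref{prop:sb}).

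The second statement is used in two opposite regimes. For nearby directions it almost matches an exact first moment, which prevents facets from forming clusters. For distant directions it shows that the two maxima do not interact, so that deleting one facet preserves most facets of longer duration. Distances are measured with the sticks rather than in the Euclidean metric, and this makes all the bounds distribution-free.

\subsection{Connections with existing literature}
If $d=2$ and all steps have first coordinate $1$, the hull is bounded by the concave majorant and the convex minorant of a real-valued walk. The number of edges of either has the law of the number of cycles of a uniform permutation~\cite{SA}, so in this case the law of large numbers is classical. See Steele~\cite{Ste} for variances and concentration inequalities obtained from such bijections, and~\cite{AP,PUB} for the stick-breaking description of the edges. These arguments rely on the edges being ordered in time, which fails for a general hull.

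For general walks, the results on face numbers that we know of concern expectations and the probabilities of individual faces. Besides~\cite{Bax,BNB,KVZ}, see~\cite{SS,VZ}, the high-dimensional analysis in~\cite{KM}, and~\cite{Lat} for planar walks not in general position. Recent distribution-free absorption probabilities and formulae for expected mixed volumes appear in~\cite{KT} and~\cite{BZ}. Limit theorems are available for metric quantities, such as the perimeter and the area, under moment assumptions~\cite{SS,WX}. Face numbers are not continuous in the Hausdorff metric, so scaling limits of the hull do not determine them. We are not aware of a published law of large numbers for $f_q$ outside the setting of the previous paragraph.

\subsection{Organisation}
Section~\ref{sec:theory} states the two stick-breaking tools and some applications of Theorem~\ref{thm:main}. Section~\ref{sec:ex} contains an example and Section~\ref{sec:proofs} the proofs. Three classical results used in the proofs are stated in Appendix~\ref{app}.

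\section{Stick-breaking for convex hulls: theory and applications}\label{sec:theory}

We often consider only the first $N\le n$ steps and call $N$ the \emph{horizon}. A \emph{block} is a run of consecutive steps. A \emph{maximiser} for $u\ne0$ is a time $t\in\{0,\dots,N\}$ at which $\ip{S_t}{u}$ is largest. We denote it by $\tau(u)$ when it is unique. For a set $B$ of vectors, $\tau(B)$ is the set of all maximisers for all $u\in B\setminus\{0\}$.

\subsection{Deleting and inserting a facet}
A \emph{facet} $F$ consists of a unit \emph{normal} $v$ and $d$ maximisers $t_1<\dots<t_d$ for $v$. For $N\ge d$ these are the usual facets of the hull. The \emph{gaps} of $F$ are $k_i=t_{i+1}-t_i$, its \emph{increments} are $\xi_i=S_{t_{i+1}}-S_{t_i}$ and its \emph{span} is $|F|=t_d-t_1$.

Let $\mathbf k=(k_1,\dots,k_{d-1})$ be positive integers with sum $|\mathbf k|\le N$. Split the $N$ steps into an initial path $S'$ of $N-|\mathbf k|$ steps and $d-1$ blocks of lengths $k_1,\dots,k_{d-1}$. Let $v$ be a unit vector orthogonal to the sums of the blocks, with sign chosen by a fair coin. Rotate each block cyclically so that it starts at its maximum in direction $v$, and call the concatenation $W$. Insert $W$ into $S'$ at the maximiser $T=\tau'(v)$; primes always refer to $S'$. The resulting path $\widetilde S$ has a facet $\widetilde F$ with normal $v$ and gaps $\mathbf k$.

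\begin{prop}\label{prop:insert}
Under Assumption~\ref{asm}, for every measurable $\Phi\ge0$,
\[
\E\sum_F\Phi(S,F)=\sum_{|\mathbf k|\le N}\frac{2}{k_1\cdots k_{d-1}}\,\E\Phi(\widetilde S,\widetilde F).
\]
\end{prop}

\subsubsection{Comparison}
For functions of the increments of $F$ this is the formula of~\cite{BNB,VZ}, and the argument is theirs. We retain the dependence on $S'$, which plays the role of the remainder in~\cite[Thm~1]{GMU}. Related path transformations appear in~\cite{AP,PUB}.

\subsection{Simultaneous maxima}
The uniform stick-breaking of $N$ is defined, independently of $S$, as follows. Set $N_0=N$ and, while $N_{i-1}>0$, draw $\ell_i$ uniformly from $\{1,\dots,N_{i-1}\}$ and set $N_i=N_{i-1}-\ell_i$. The \emph{stick increments} are the vectors $S_{N_{i-1}}-S_{N_i}$.

\begin{prop}\label{prop:sb}
Let the steps be exchangeable, let $U$ be a finite nonempty set of nonzero vectors and put $K=\{y:\ip yu>0\text{ for all }u\in U\}$. Then
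\[
\P(|\tau(U)|=1)\le\P\big(\text{every stick increment lies in }K\cup(-K)\big).
\]
\end{prop}

\subsubsection{Comparison}
For a single direction, the map in the proof is a form of the Bohnenblust--Spitzer bijection~\cite{Spi,Ste}. The proof combines ladder times relative to a cone, studied by Greenwood and Shaked~\cite{GS}, with the factorisation of words used by Foata and Sch\"utzenberger~\cite{FS}. We claim no novelty for these devices. What is new is their use in Lemmas~\ref{lem:sep} and~\ref{lem:iso} to control pairs of facets.

\subsection{Applications}
Independent, identically distributed steps whose law charges no affine hyperplane satisfy Assumption~\ref{asm}~\cite[Ex.~1.1]{KVZ}. As the law in Theorem~\ref{thm:main} may depend on $n$, we obtain the following.

\begin{cor}
We have $f_q/(\log n)^{d-1}\to c_{d,q}$ in $L^1$ for the convex hull of:
\begin{enumerate}
\item[(a)] the first $n$ steps of any random walk whose step law charges no affine hyperplane;
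\item[(b)] the skeleton $(Y_{i/n})_{0\le i\le n}$ of any L\'evy process $Y$ in $\R^d$ whose marginals at positive times charge no affine hyperplane;
\item[(c)] any bridge with $n+1$ exchangeable steps whose first $n$ steps satisfy Assumption~\ref{asm}.
\end{enumerate}
\end{cor}

\section{An example}\label{sec:ex}

The logarithmic rate in Theorem~\ref{thm:main} cannot be avoided. Let $d=2$ and order the vectors $(1,(2n)^i)$, $1\le i\le n$, uniformly. The first edge of the upper boundary ends with the largest step, the next one ends with the largest later step, and so on. The lower boundary has the same description from the other end. Hence $f_0$ is the number of left-to-right maxima plus the number of right-to-left maxima of a uniform permutation.

Inserting the steps in decreasing order shows that $f_0-2$ is a sum of independent Bernoulli variables with means $2/j$, $2\le j\le n$. Therefore $\E|f_0/\log n-2|$ is of exact order $(\log n)^{-1/2}$.

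\section{Proofs and technical results}\label{sec:proofs}

By conditioning on the unordered collection of steps, it suffices to prove all the results for a uniform ordering of fixed labelled vectors. Under Assumption~\ref{asm} these are in general position.

\subsection{Proofs of Propositions~\ref{prop:insert} and~\ref{prop:sb}}

\begin{proof}[Proof of Proposition~\ref{prop:insert}]
By general position, $T$ and the rotations are unique. Take an ordering together with a facet with gaps $\mathbf k$. Deleting the steps between $t_1$ and $t_d$ leaves a path whose maximiser for the normal is $t_1$. So this pair arises from the construction, and it determines $S'$, the sign of $v$, and the blocks up to rotation. The construction is thus a $k_1\cdots k_{d-1}$-to-one map from pairs (ordering, sign) onto pairs (ordering, facet with gaps $\mathbf k$).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sb}]
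The stick increments have the law of the sums of the steps over the cycles of a uniform permutation, listed in size-biased order. It therefore suffices to map the orderings with $|\tau(U)|=1$ injectively to permutations all of whose cycle sums lie in $K\cup(-K)$.

Let $\tau(U)=\{t\}$. Call $s$ a $K$-record if $S_s-S_{s'}\in K$ for all $s'<s$. Then $0$ and $t$ are $K$-records. Cut the first $t$ steps into pieces at the $K$-records. Collect consecutive pieces into groups, starting a new group at each piece that contains a label smaller than all labels in the earlier pieces. Close each group into a cycle. Its sum lies in $K$, since $K+K\subset K$.

This operation can be undone. Again because $K+K\subset K$, the cuts in a cycle are exactly the $K$-records of the two-sided path obtained by repeating the cycle periodically. Each group starts with the piece containing its smallest label, and the groups appear in decreasing order of these labels.

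Apply the same operation to the last $N-t$ steps, read backwards, with $-K$ in place of $K$. As $K\cap(-K)=\emptyset$, the two families of cycles can be told apart.
\end{proof}

We use three standard facts about the sticks. The expected number of sticks of length $k\le N$ is $1/k$. The expected number of ordered pairs of distinct sticks of lengths $j$ and $k$ is at most $1/(jk)$. Finally, for $\gamma_k\in[0,1]$,
\begin{equation}\label{eq:prod}
a_N:=\E\prod_i(1-\gamma_{\ell_i})\le\exp\Big(1-\sum_{k\le N}\gamma_k/k\Big).
\end{equation}
Indeed, $Na_N=\sum_{k\le N}(1-\gamma_k)a_{N-k}$, so $\sum_j a_jz^j=\exp(\sum_k(1-\gamma_k)z^k/k)$. It follows that $Na_N\le\sum_{j<N}a_j\le\exp(\sum_{k\le N}(1-\gamma_k)/k)$.

\subsection{Conventions and weak dependence}
A small perturbation of vectors in general position changes the orientation of no $d+1$ partial sums, and hence no face number. We add to each vector an independent perturbation, uniform on a small ball. \emph{From now on the steps are independent bounded random vectors with densities, arranged in an independent uniform order.} Orthogonal projections onto fixed subspaces are again of this form.

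Constants $C$ depend only on $d$, and we may assume that $n$ is large in terms of $d$. Put
\[
\lambda=\log n,\qquad R=\lceil e^{(\log\lambda)^2}\rceil,\qquad L=(\log\lambda)^3,\qquad n_0=\lfloor ne^{-L}\rfloor.
\]
We write $\ve$ for any quantity that is $O(\lambda^{-A})$ for every $A$, with constants depending only on $A$ and $d$. Examples are $\lambda^CR^{-1/3}$ and $R^Ce^{-L/C}$. A facet is \emph{short} if its span is at most $n_0$.

A \emph{cone} always means a closed simplicial cone, unless it is called a normal cone. A vector $y$ \emph{crosses} a cone $B$ if $y^\perp$ meets $B\setminus\{0\}$. It \emph{separates} $u$ and $v$ if $\ip yu\ip yv<0$. The expected number of sticks of $n$ whose increment crosses $B$ is
\[
\Lambda(B)=\sum_{k\le n}\frac1k\P(S_k\text{ crosses }B).
\]
Let $\Lambda^+(B)$ be the same sum restricted to $k>n_0/d$.

\begin{lem}\label{lem:dep}
\begin{enumerate}
\item[(a)] Let $g$ be a bounded function of $k$ steps. The sum of its values on $b$ disjoint blocks has variance at most $2b\operatorname{Var}g$.
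\item[(b)] If events $E$ and $E'$ depend on disjoint sets of $k$ and $k'$ steps, then
\[|\P(E\cap E')-\P(E)\P(E')|\le\sqrt{k/(n-k')}.\]
\item[(c)] Let $\xi$ be the sum of at most $n_0$ steps. Let $D$ be a fixed Boolean combination of two half-spaces that depend on at most $n_0$ other steps. If $\hat\xi$ is an independent copy of $\xi$, then $|\P(\xi\in D)-\P(\hat\xi\in D)|\le\ve$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Two disjoint blocks are independent given their sets of labels, and these sets form a uniform edge of a Kneser graph. By~(A1), the covariance of the two values is at most $\frac k{n-k}\operatorname{Var}g$. Now use $(b-1)k\le n-k$. This argument applies to any list in uniform order.

(b) By exchangeability, the covariance is unchanged if we replace the indicator of $E$ by its average over $\lfloor(n-k')/k\rfloor$ disjoint sets of steps that avoid those of $E'$. Apply (a) and the Cauchy--Schwarz inequality.

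(c) Write the half-spaces as $\{y:\ip{(y,1)}{w_i}>0\}$ with $w_1,w_2\in\R^{d+1}$; their boundaries a.s.\ contain neither $\xi$ nor $\hat\xi$. By~(A3), cover $\R^{d+1}$ with at most $Cr^d$ cones, each crossed by $(\xi,1)$ with probability at most $1/r$. Replace each $w_i$ by a fixed point of the first cone containing it, and call the resulting set $D^*$.

Let $\theta=\sqrt{2n_0/n}$. By (b), replacing $D$ by $D^*$ changes either probability by at most $2/r+Cr^d\theta$. Since $D^*$ takes at most $Cr^{2d}$ values, (b) also gives $|\P(\xi\in D^*)-\P(\hat\xi\in D^*)|\le Cr^{2d}\theta$. Take $r=\theta^{-1/(2d+1)}$.
\end{proof}

\subsection{The intrinsic scale of the walk}
For a block and $z\in\R^d$, let $\osc_z$ be the maximum of $|\ip{S_t-S_s}z|$ over the times $s,t$ of the block, including its endpoints. Let $\rho_m(z)$ be the smallest median of $\osc_z$ for a block of $m\le n$ steps. It is nondecreasing in $m$ and continuous in $z$, and for $z\ne0$ it is exceeded with probability exactly $1/2$. Call a block \emph{$m$-small} if $\osc_z\le d\rho_m(z)$ for all $z$.

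\begin{lem}\label{lem:scale}
\begin{enumerate}
\item[(a)] A block of $k$ steps is $m$-small with probability at least $1-C\sqrt{k/m}$.
\item[(b)] For $z\neq0$, $x\in\R$ and $m,J\le n$, we have
\[\sum_{j=1}^J\P\big(|\ip{S_j}z-x|\le\rho_m(z)\big)\le Cm^{1/3}J^{2/3}.\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Assume $1\le k\le m$ and fix $z\ne0$. With probability at least $1/2$, none of $\lfloor m/k\rfloor$ consecutive blocks of $k$ steps has $\osc_z>\rho_m(z)$. By Lemma~\ref{lem:dep}(a) and Chebyshev's inequality, a single block does so with probability at most $8k/m$.

To treat all $z$ at once we use Auerbach's maximal determinant argument. Take $b+1>d$ independent copies of the block. Among the vectors $S_t-S_s$ of all the copies, choose $d$ with the largest absolute determinant, breaking ties at random. By Cramer's rule, all the others are combinations of these with coefficients in $[-1,1]$. With probability at least $1-d/(b+1)$, none of the chosen vectors comes from the first copy.

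Suppose that this happens and that the first copy has $\osc_z>d\rho_m(z)$ for some $z$, chosen as a function of that copy. Then another copy has $\osc_z>\rho_m(z)$. So the first copy fails to be $m$-small with probability at most $d/(b+1)+8bk/m$. Take $b=d+\lceil\sqrt{m/k}\rceil$.

(b) Put $h=\rho_m(z)/2$. We first claim that if $M$ numbers of modulus greater than $h$ are ordered uniformly, then a given interval of length $6h$ contains on average at most $C(M+1)^{2/3}$ of their partial sums. Let $p$ of the numbers have the rarer sign. If $p\le M^{2/3}$, the partial sums form at most $2p+1$ monotone runs, each with at most $7$ terms in the interval.

Otherwise fix $0<i<M$, put $s=\min\{i,M-i\}$ and match $s$ of the first $i$ positions with $s$ later ones. The number $Q$ of matched pairs with opposite signs has mean at least $sp/M$ and, by Lemma~\ref{lem:dep}(a), variance at most $2\E Q$. Swapping each pair independently with probability $1/2$ preserves the law. By~(A2), the $i$-th partial sum lies in the interval with probability at most $C\E(1+Q)^{-1/2}\le C\sqrt{M/(sp)}$. The sum over $i$ is at most $CM/\sqrt p$, which proves the claim.

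We may assume $b=\lfloor J/m\rfloor\ge2$. Cut the first $J$ steps into pieces, ending a piece as soon as its displacement in direction $z$ exceeds $h$ in modulus. This gives $M$ complete pieces and one incomplete piece. Given the unordered complete pieces and the incomplete one, the order of the complete pieces is uniform. A piece can come within $2h$ of $x$ before its end only if it starts within $3h$ of $x$. By the claim, applied to the other $M-1$ pieces, a given complete piece does so with probability at most $CM^{-1/3}$.

Every block of $m$ steps with $\osc_z>2h$ contains the last step of a complete piece. Lemma~\ref{lem:dep}(a) therefore gives $\P(M<b/4)\le C/b$. It also shows that the incomplete piece contains the last $im$ steps with probability at most $C/i$. The sum in (b) is thus at most $CJb^{-1/3}+Cm\log b\le CJb^{-1/3}$.
\end{proof}

\subsection{Localisation and separation of maxima}
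The \emph{depth} of a time $t$ in direction $u$ is $D_u(t)=\ip{S_{\tau(u)}-S_t}u$. Call $t$ \emph{$m$-high} for $u$ if $D_u(t)\le2d^2\rho_m(u)$.

\begin{lem}\label{lem:loc}
Fix $u\ne0$ and let $R^3m\le N\le n$. With probability at least $1-CR^{-1/3}$:
\begin{enumerate}
\item[(a)] all $m$-high times are within $Rm$ of $\tau(u)$;
\item[(b)] they all belong to one $R^3m$-small block of at least $Rm$ steps.
\end{enumerate}
\end{lem}

\begin{proof}
Heights are measured in direction $u$. A \emph{record} is a time higher than all earlier times, and a \emph{backward record} is a time higher than all later times.

(a) Put $h=2d^2\rho_m(u)$. Call a block \emph{rising} if it ends at its strict maximum. If $t<\tau(u)$ is a record, then the block from $t$ to $\tau(u)$ is rising, and deleting it leaves a path with maximiser $t$. Inserting a rising block at the maximiser of an arbitrary path is the inverse operation. Hence, for $\phi\ge0$,
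\[
\E\sum_{\text{records }t<\tau(u)}\phi(\text{block from $t$ to }\tau(u))=\sum_{j=1}^N\E[\phi(X_1,\dots,X_j);\ \text{this block is rising}].
\]
For a rising block of $j$ steps and total height at most $h$, let $\phi$ be its first positive record time divided by $\max\{j,Rm\}$. Let $\phi=0$ otherwise. The first $m$-high time is a record. If it precedes $\tau(u)$ by at least $Rm$, then the sum on the left is at least $1$.

The rising rotations of a block of $j$ steps with positive total height start at the records of its two-sided periodic extension. So their first positive record times add up to $j$. By exchangeability, the right-hand side equals
\[
\sum_{j=1}^N\frac{\P(0<\ip{S_j}u\le h)}{\max\{j,Rm\}}\le CR^{-1/3},
\]
where we applied Lemma~\ref{lem:scale}(b) on dyadic ranges of $j$. Time reversal gives the same bound for the last $m$-high time.

(b) Mark each step independently with probability $\theta=1/(R^2m)$. The \emph{window} is the largest block that starts at a record, ends at a backward record and has no marked step. It contains the time $\tau(u)$, but may be empty, that is, have no steps. Deleting it leaves a marked path with an empty window. Conversely, any unmarked block inserted at the maximiser of such a path becomes the window.

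It follows by induction that, for any $N\ge1$ generic numbers in uniform order, the window is empty with probability $\theta$. Indeed, if this holds for fewer than $N$ numbers, then the window is nonempty with probability $\sum_{k=1}^{N-1}\theta(1-\theta)^k+(1-\theta)^N=1-\theta$. The same bijection now shows that the window has the law of the first $\min\{G,N\}$ steps, where $G$ is independent of $S$ and $\P(G=k)=\theta(1-\theta)^k$.

The window has fewer than $Rm$ steps with probability at most $1/R$. By Lemma~\ref{lem:scale}(a), it fails to be $R^3m$-small with probability at most $C\E\sqrt{G/(R^3m)}\le CR^{-1/2}$. With probability at least $1-C/R$, no step within $Rm$ of $\tau(u)$ is marked. If also (a) holds, the window contains the first and the last $m$-high time, since these are a record and a backward record.
\end{proof}

The sticks much longer than $m$ define a continuous pseudometric on $\R^d\setminus\{0\}$:
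\[
\Delta_m(u,v)=\sum_{R^7m\le k\le n_0}\frac1k\P(S_k\text{ separates $u$ and }v).
\]

\begin{lem}\label{lem:sep}
If $n/2\le N\le n$ and $\Delta_m(u,v)\ge L$, then $\P\big(D_u(\tau(v))\le2d\rho_m(u)\big)\le\ve$.
\end{lem}

\begin{proof}
The hypothesis forces $R^7m\le n_0$. Let $E$ be the event in the statement, intersected with the events of Lemma~\ref{lem:loc} for $(v,m)$, $(u,R^3m)$ and $(v,R^3m)$. It suffices to bound $\P(E)$. On $E$ there is an $R^3m$-small block of at least $Rm$ steps that contains $\tau(v)$. Since $3d\le2d^2$, all its times are $R^3m$-high for both $u$ and $v$.

Put $M=3R^4m$ and observe $S$ on a grid of mesh $M$ with an independent uniform offset. Given a path in $E$, the grid meets this block with probability at least $1/(3R^3)$. Two times that are $R^3m$-high for the same direction are less than $M$ apart. So the grid point in the block is the unique maximiser, for both $u$ and $v$, of the walk observed on the grid.

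Given the offset, this walk has at least $n_0/M$ exchangeable steps. Apply Proposition~\ref{prop:sb} to it, retaining only the sticks of length at most $n_0/M$. Their expected number is at most $2\lambda$. They cover at most $n_0$ original steps on average, and hence at most $n/2$ outside an event of probability $2e^{-L}$. Conditioning on the sticks and using Lemma~\ref{lem:dep}(b) repeatedly, followed by~\eqref{eq:prod}, we get
\begin{equation}\label{eq:grid}
\frac{\P(E)}{3R^3}\le\exp\Big(1-\sum_{j\le n_0/M}\frac1j\P(S_{jM}\text{ separates $u$ and }v)\Big)+C\lambda e^{-L/2}.
\end{equation}

Let $jM\le k<(j+1)M$. If $\ip{S_k}u$ and $\ip{S_{jM}}u$ have different signs, then either the block from $jM$ to $k$ is not $RM$-small or $|\ip{S_k}u|\le d\rho_{RM}(u)$. By Lemma~\ref{lem:scale}, the probabilities of these events, summed with weights $1/k$ over $k\ge R^7m\ge R^2M$, total at most $C\lambda R^{-1/3}$. The same holds for $v$. The sum in~\eqref{eq:grid} is therefore at least $\Delta_m(u,v)-1\ge L-1$, and $\P(E)\le\ve$.
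\end{proof}

\subsection{Isolation of facets}
The \emph{facets in} a cone $B$ of dimension $j\ge2$ are the facets of the walk projected onto the linear span of $B$ whose normals lie in $B$. Each has $j$ times. Such a facet is \emph{isolated} in $B$ if $\tau(B)$ equals the set of its times, and if $|\tau'(B)|=1$ for the path $S'$ obtained by deleting the steps it spans. For $N\ge j$, an isolated facet is the only facet in $B$.

\begin{lem}\label{lem:iso}
Let $B$ have dimension $j\ge2$ and $\Lambda(B)\le\eta\le1$. For any horizon, the expected number of short facets in $B$ that are not isolated is at most $C\eta^j+\ve$.
\end{lem}

\begin{proof}
Call a block \emph{simple} if, as a path on its own, its set $\tau(B)$ consists of its two endpoints. Its sum $\xi$ then crosses $B$. For every nonzero $v\in B\cap\xi^\perp$, its interior times are strictly lower in direction $v$ than its endpoints. Hence a block has at most one simple rotation, which is the rotation used in Proposition~\ref{prop:insert} when $v\in B$. We claim that
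\begin{equation}\label{eq:simple}
\sum_{k\le n_0}\frac1k\P\big(S_k\text{ crosses $B$ and }(X_1,\dots,X_k)\text{ has no simple rotation}\big)\le C\eta^2+\ve.
\end{equation}

To prove this, take the horizon $n_0$ and let $\Lambda_0$ be the sum $\Lambda$ restricted to $k\le n_0$. Proposition~\ref{prop:sb}, Bonferroni's inequality and Lemma~\ref{lem:dep}(b) give, for $B'=B$ and for every face $B'$ of $B$,
\begin{equation}\label{eq:bonf}
\P(|\tau(B')|\ge2)\ge\Lambda_0(B')-\eta^2/2-\ve.
\end{equation}
If $\dim B'=2$, then $|\tau(B')|-1$ is the number of facets in $B'$, whose mean is exactly $\Lambda_0(B')$ by Proposition~\ref{prop:insert}. So $\P(|\tau(B')|\ge3)\le\eta^2/2+\ve$. If $\dim B'=3$, then by Proposition~\ref{prop:insert} and Lemma~\ref{lem:dep}(b) there is a facet in $B'$ with probability at most $\eta^2+\ve$.

We show that $|\tau(B)|\le2$ outside these events. Suppose that three generators $u_1,u_2,u_3$ of $B$ had distinct maximisers $s_1,s_2,s_3$. The hyperplane $(S_{s_1}-S_{s_2})^\perp$ meets the triangle $u_1u_2u_3$ in a segment. Both $s_1$ and $s_2$ are maximisers at its endpoint on $[u_1,u_2]$, but not at its other endpoint. At the last point where both are maximisers there is a third one. This is a facet in a three-dimensional face, which we excluded.

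So the generators have at most two maximisers. If they have one, then $|\tau(B)|=1$. If they have two, say $s_1$ and $s_2$, then $(S_{s_1}-S_{s_2})^\perp$ cuts $B$ into two parts whose extreme rays lie in two-dimensional faces of $B$. On all the extreme rays of one part, $s_1$ is strictly higher than every time outside $\{s_1,s_2\}$, and on those of the other part $s_2$ is. By linearity, $\tau(B)=\{s_1,s_2\}$.

Together with~\eqref{eq:bonf}, this gives $\P(|\tau(B)|=2)\ge\Lambda_0(B)-C\eta^2-\ve$. If $\tau(B)$ consists of two times, then the block between them is simple. The path can be recovered from this block and the remaining steps, by inserting the block at the maximiser for any nonzero $v\in B\cap\xi^\perp$. Therefore
\[
\P(|\tau(B)|=2)\le\sum_{k\le n_0}\P\big((X_1,\dots,X_k)\text{ is simple}\big)
=\sum_{k\le n_0}\frac1k\P\big((X_1,\dots,X_k)\text{ has a simple rotation}\big),
\]
and~\eqref{eq:simple} follows.

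Now apply Proposition~\ref{prop:insert} to the projected walk with any horizon. If $v\in B$, then all $j-1$ block sums cross $B$. If, in addition, every block has a simple rotation and $|\tau'(B)|=1$, then $\widetilde F$ is isolated. By~\eqref{eq:simple} and Lemma~\ref{lem:dep}(b), the failure of the first condition contributes at most $C\eta^2\eta^{j-2}+\ve$.

If the second condition fails, then $S'$ has a facet in a two-dimensional face of $B$. Given the blocks, $S'$ has exchangeable steps, so this has conditional probability at most $C\sum_kk^{-1}\P(S'_k\text{ crosses }B\mid\text{blocks})$. By Lemma~\ref{lem:dep}(b) and
\begin{equation}\label{eq:err}
\sum_{k<n}k^{-1}\sqrt{n_0/(n-k)}\le\ve,
\end{equation}
the contribution is at most $C\eta\,\eta^{j-1}+\ve$.
\end{proof}

Call a cone $B$ \emph{long} if some $u\in B\setminus\{0\}$ has two maximisers more than $n_0$ apart. Unless $B$ is long, a few fixed directions reveal all of $\tau(B)$.

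\begin{lem}\label{lem:test}
Let $B$ be a cone.
\begin{enumerate}
\item[(a)] Let $A>0$ and let $n$ be large in terms of $A$ and $d$. There is a nonrandom set $U_B\subset B\setminus\{0\}$ with $1\le|U_B|\le\lambda^{C(A,d)}$ such that, for every horizon $N\ge n/2$,
\[\P\big(B\text{ is not long and }\tau(B)\ne\tau(U_B)\big)\le\lambda^{-A}.\]
\item[(b)] If $\Lambda(B)\le1$, then $\P(B\text{ is long})\le CL^d\Lambda^+(B)+\ve$ for every horizon.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use induction on $j=\dim B$; for $j=1$ take the generator. Let $j\ge2$ and $r=\lambda^{A+j+1}$. By~(A3), divide $B$ into at most $Cr^{j-1}$ cones with $\Lambda\le2\lambda/r$. By Lemma~\ref{lem:iso}, outside an event of probability $C\lambda^j/r+\ve\le\lambda^{-A}/2$, every short facet in each of these cones is isolated in it. If $B$ is not long, each of them then has at most one facet.

The normal cone of a vertex of the projected hull has at least two extreme rays, and these are facet normals. So it cannot lie in the interior of one of the small cones. If it meets $B\setminus\{0\}$, then by connectedness it meets a $(j-1)$-dimensional face of a small cone away from $0$. Apply the induction hypothesis to all these faces, with $A$ replaced by $A+j(A+j+1)$, and take the union of the resulting sets.

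(b) Suppose that $s$ and $t>s+n_0$ are both maximisers for some nonzero $u\in B$. The set of such $u$ is polyhedral. Choose $u$ on one of its extreme rays, and let $B'$ be the face of $B$ with $u$ in its relative interior. The maximisers for $u$ form a facet in $B'$. Otherwise $u$ could be moved both ways along a non-radial line in $B'$ without changing them. A.s.\ $\dim B'\ge2$, and this facet has a gap exceeding $n_0/d$.

Bound the expected number of such facets by Proposition~\ref{prop:insert}, in which all block sums must cross $B$. The block with the large gap contributes $\Lambda^+(B)$. For other gaps exceeding $n_0$ we drop the crossing condition, at the cost of a factor $CL$ each. The remaining blocks contribute at most $\Lambda(B)\le1$ each. By Lemma~\ref{lem:dep}(b) and~\eqref{eq:err}, the error in this factorisation is $\ve$.
\end{proof}

\subsection{Face numbers as sums over facets}
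The next lemma is a version of the usual computation of the $h$-vector of a simplicial polytope; compare~\cite{Wel}. Fix $0\le q<d$. The projections of the vertices $y_1,\dots,y_d$ of a facet $F$ onto the last $d-2$ coordinates have an affine dependence $(c_1,\dots,c_d)$. A.s.\ it is unique up to a factor and has no zero entry. Let $p$ be the number of positive entries and define
\[
w(F)=\frac12\binom p{d-1-q}+\frac12\binom{d-p}{d-1-q},\qquad Z_\sigma=\sum_{|F|\ge\sigma}w(F),\qquad
\nu(\sigma)=\sum_{|\mathbf k|=\sigma}\frac2{k_1\cdots k_{d-1}}.
\]
Note that $\nu(\sigma)\le C\lambda^{d-2}$ and $\sum_{\sigma\le n}\nu(\sigma)\le C\lambda^{d-1}$.

\begin{lem}\label{lem:w}
\begin{enumerate}
\item[(a)] For the horizon $n$, we have $\E|f_q-Z_1|\le C\lambda^{d-2}$.
\item[(b)] There is a constant $\bar w$, depending only on $d$ and $q$, such that the expected total weight of the facets of span $\sigma\le N$ is $\bar w\nu(\sigma)$. This also holds conditionally on the unordered collection of the $N$ steps.
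\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\pi$ be the projection onto the first two coordinates and $\mathcal N_G$ the normal cone of a $q$-face $G$. The faces with $\mathcal N_G\cap\ker\pi\ne\{0\}$ correspond to distinct proper faces of the hull projected onto $\ker\pi$. Their expected number is at most $C\lambda^{d-2}$. For every other $G$, the image $\pi\mathcal N_G$ is a pointed planar sector, which has a first and a last ray.

Let $F\supset G$ be a facet with normal $v$ and put $z=(-v_2,v_1,0,\dots,0)$. This vector is a.s.\ nonzero and is parallel to $F$. So $z=\sum_ic_iy_i$ for a suitable normalisation of $c$. For $u\in\mathcal N_G$ and $y\in G$,
\[
\ip uz=-\sum_{i:\,y_i\notin G}c_i\ip u{y-y_i}.
\]
The numbers $\ip u{y-y_i}$ are nonnegative, vanish together only on the ray of $v$, and take all sufficiently small nonnegative values. Hence $c_i<0$ for all $y_i\notin G$ if and only if $\mathcal N_G\cap\ker\pi=\{0\}$ and $\pi v$ spans the first ray of $\pi\mathcal N_G$. In that case $F$ is the only facet with this property. The same holds for $c_i>0$ and the last ray. Thus $Z_1$ counts exactly the $q$-faces with $\mathcal N_G\cap\ker\pi=\{0\}$.

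(b) Let $(a_1,\dots,a_{d-1})$ be the linear dependence among the projected increments of $F$, and put $a_0=a_d=0$. Then $c_i=a_{i-1}-a_i$, so $p$ is the number of cyclic descents of $(0,a_1,\dots,a_{d-1})$. These $d$ numbers are a.s.\ distinct. Permuting the increments permutes the $a_i$. So the average of $w$ over the $(d-1)!$ orders of the increments is a constant $\bar w$. The sum over $|\mathbf k|=\sigma$ in Proposition~\ref{prop:insert} is symmetric in the blocks, which gives the claim.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
Put $\alpha=1/(d+2)$, $r=\lambda^{1+\alpha}$ and $\delta=\lambda^{-d\alpha}$. Apply~(A3) in each orthant to the average of the normalised measures defining $\Lambda$ and $\Lambda^+$. This divides $\R^d$ into a family $\B$ of cones with
\[
|\B|\le Cr^{d-1},\qquad\Lambda(B)\le4\lambda^{-\alpha}\le1,\qquad\Lambda^+(B)\le CL/r\qquad(B\in\B).
\]
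Every facet normal a.s.\ lies in the interior of one of them. Take the sets $U_B$ from Lemma~\ref{lem:test}(a) with $A=3d$, and let $U$ be their union. Call $B$ \emph{active at} $\sigma$ if, for the horizon $n$, the expected number of facets in $B$ with span in $[\sigma,n_0]$ is at least $\delta$.

Let $\mathcal Q$ be the following family of functions of $(\xi_1,\dots,\xi_{d-1})$. It contains the determinants that give $c_1,\dots,c_d$. It also contains the coordinates of the cross product $\xi_1\times\dots\times\xi_{d-1}$ in the basis of generators of each $B\in\B$. These functions are affine in each $\xi_i$ separately and $|\mathcal Q|\le\lambda^C$. Their signs determine the weight $w$ and the cones whose interior meets the normal line.

\medskip\noindent\emph{Step 1: most facets are good.}
For the horizon $n$, call a facet $F$ in $B\in\B$ \emph{good} if:
\begin{enumerate}
\item[(G1)] $F$ is short and isolated in $B$, and $\tau(B)=\tau(U_B)$;
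\item[(G2)] $B$ is active at $|F|$;
\item[(G3)] for each $i$, the block from $t_i$ to $t_{i+1}$ has $\osc_z\le2d\rho_{Rk_i}(z)$ for all $z$;
\item[(G4)] for each $i$ with $k_i\ge R^2$, no function in $\mathcal Q$ changes sign when we add to $\xi_i$ a vector $y$ such that $|\ip yz|\le2d^2\rho_{\lfloor k_i/R\rfloor}(z)$ for all $z$.
\end{enumerate}

We bound the expected number of facets that are not good. Those that are not short contribute at most $CL\lambda^{d-2}$ by Proposition~\ref{prop:insert}, so consider only short ones. By Lemma~\ref{lem:iso}, non-isolated facets contribute at most $Cr^{d-1}\lambda^{-d\alpha}=C\lambda^{d-1-\alpha}$. A cone with a short isolated facet is not long, so the last condition in (G1) costs at most $|\B|\lambda^{-3d}\le1$. By the definition of an active cone, (G2) costs at most $\delta|\B|\le C\lambda^{d-1-\alpha}$.

A rotation at most doubles an oscillation, so (G3) costs $\ve$ by Proposition~\ref{prop:insert} and Lemma~\ref{lem:scale}(a). For (G4), write a function in $\mathcal Q$ as $x+\ip{\xi_i}z$, where $x$ and $z$ depend on the other blocks. Its sign can change only if $z\ne0$ and $|x+\ip{\xi_i}z|\le2d^2\rho_{\lfloor k_i/R\rfloor}(z)$. By Lemma~\ref{lem:dep}(c) we may treat $\xi_i$ as independent of $(x,z)$. By Lemma~\ref{lem:scale}(b), these probabilities, summed with weights $1/k_i$, give at most $CR^{-1/3}$ on each dyadic range. So (G4) also costs $\ve$.

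Writing $Z^*_\sigma$ for the sum $Z_\sigma$ restricted to good facets, we have shown that
\begin{equation}\label{eq:first}
0\le\E[Z_1-Z_1^*]\le C\lambda^{d-1-\alpha}.
\end{equation}

\medskip\noindent\emph{Step 2: few active cones are near a given one.}
Fix $\sigma\le n_0$ and put $m=R^4\sigma$. Say that $B'\in\B$ is \emph{near} $B\in\B$ if $\Delta_m(u,u')<L$ for some $u\in U_B$ and $u'\in U_{B'}$. We claim that
\begin{equation}\label{eq:near}
\#\{B'\in\B:B'\text{ is near $B$ and active at }\sigma\}\le C\lambda^{d-1-\alpha}.
\end{equation}

Fix $u_0\in U_B$. Each cone has $\Delta_m$-diameter at most $1$, so all cones near $B$ lie in the ball $V=\{u:\Delta_m(u_0,u)\le L+2\}$. We use Proposition~\ref{prop:insert} to count the facets with normal in $V$ and span in $[\sigma,n_0]$. Each has a gap $k_i\ge\sigma/d$. The case $k_i<R^7m$ contributes at most $C\lambda^{d-2}\log R$.

Suppose that $k_i\ge R^7m$. The normal lies in the plane orthogonal to the other $d-2$ increments. In each quadrant of this plane, the unit vectors of $V$, if there are any, lie on an arc with endpoints $u_1,u_2\in V$. The normal can lie on this arc only if $\xi_i$ separates $u_1$ and $u_2$, up to a null event. Since $\Delta_m(u_1,u_2)\le2L+4$, Lemma~\ref{lem:dep}(c) shows that these probabilities, summed with weights $1/k_i$, give at most $CL$.

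Altogether there are at most $CL\lambda^{d-2}$ such facets on average, and each active cone accounts for at least $\delta$ of them. As $\lambda^{d-2}/\delta=\lambda^{d-1-2\alpha}$, this proves~\eqref{eq:near}.

\medskip\noindent\emph{Step 3: deleting a facet preserves distant facets.}
Fix $\mathbf k$ with $|\mathbf k|=\sigma$, and let $S'$, $W$, $T$, $\widetilde S$ and $\widetilde F$ be as in Proposition~\ref{prop:insert} with $N=n$. The path $S'$ is the walk with horizon $n-\sigma\ge n/2$. Let $\Omega$ be the event that $S'$ satisfies both of the following:
\begin{enumerate}
\item[(i)] for each $u\in U$, the $R\sigma$-high times for $u$ belong to an $m$-small block $I_u$;
\item[(ii)] $D'_{u'}(\tau'(u))>2d\rho_m(u')$ for all $u,u'\in U$ with $\Delta_m(u,u')\ge L$.
\end{enumerate}
By Lemmas~\ref{lem:loc} and~\ref{lem:sep} and the bound $|U|\le\lambda^C$, we have $\P(\Omega^c)\le\ve$. Call $B'\in\B$ \emph{exceptional} if $\tau'(B')\ne\tau'(U_{B'})$. By Lemma~\ref{lem:test}, the number $H$ of exceptional cones satisfies
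\[\E H\le CL^{d+1}r^{d-2}+1\le C\lambda^{d-1-\alpha}.\]

Suppose that $\Omega$ holds and that $\widetilde F$ is a good facet of $\widetilde S$ in $B$. Let $F'$ be a good facet of $\widetilde S$ in $B'$ with $|F'|\ge\sigma$, where $B'$ is neither near $B$ nor exceptional. We claim that \emph{$S'$ has a facet in $B'$ with weight $w(F')$ and span at least $\sigma$.}

Since $\widetilde F$ is isolated, $T=\tau'(u)$ for all $u\in U_B$. By (G3), the block $W$ satisfies
\begin{equation}\label{eq:W}
\osc_z(W)\le2d^2\rho_{R\sigma}(z)\qquad\text{for all }z.
\end{equation}
Let $u'\in U_{B'}$. By (ii), $T$ is not a time of $I_{u'}$, so the insertion moves $I_{u'}$ rigidly. Relative to this block, every other point of $\widetilde S$ differs in height by at most $\osc_{u'}(W)$ from a point of $S'$ outside $I_{u'}$. By (i) and~\eqref{eq:W}, such points of $S'$ have depth greater than $\osc_{u'}(W)$. So the insertion carries $\tau'(u')$ to the maximiser of $\widetilde S$ for $u'$.

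By (G1) for $F'$, and since $B'$ is not exceptional, $\tau'(B')$ therefore consists of $d$ times $t_1<\dots<t_d$. They differ from $T$ and are carried to the times of $F'$. If $T\notin(t_1,t_d)$, they have the same increments and span as $F'$.

Otherwise $t_i<T<t_{i+1}$ for some $i$. Let $k'_i$ be the corresponding gap of $F'$, and choose $u'\in U_{B'}$ with $\tau'(u')=t_i$. If $k_i'<R^2\sigma$, then (G3) for $F'$ gives $D'_{u'}(T)\le2d\rho_m(u')$, contradicting (ii). So $k_i'\ge R^2\sigma$ and $t_d-t_1\ge\sigma$. The increments agree with those of $F'$, except that the sum of $W$ is subtracted from the $i$-th one. By~\eqref{eq:W} and (G4), no function in $\mathcal Q$ changes sign.

In both cases some $v'$ in the interior of $B'$ is orthogonal to all the increments. The times $t_1,\dots,t_d$ have equal heights in direction $v'$, and they include every maximiser for $v'$. They thus form a facet of $S'$, whose weight is $w(F')$. This proves the claim.

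Each cone has at most one good facet, and by (G2) it is active at $\sigma$ if that facet has span at least $\sigma$. The claim and~\eqref{eq:near} show that, whenever $\widetilde F$ is good,
\begin{equation}\label{eq:compare}
Z_\sigma^*(\widetilde S)\le Z_\sigma(S')+C\big(\lambda^{d-1-\alpha}+H+|\B|\mathbf 1_{\Omega^c}\big).
\end{equation}

\medskip\noindent\emph{Step 4: the second moment.}
Ordering each pair of facets by span gives $(Z_1^*)^2\le2\sum_{F\text{ good}}w(F)Z^*_{|F|}$. Apply Proposition~\ref{prop:insert} to this sum and use~\eqref{eq:compare}. Given the blocks, the steps of $S'$ are in uniform order. By Lemma~\ref{lem:w}(b), the conditional mean of $Z_\sigma(S')$ is therefore at most $\bar w\sum_{\sigma\le\sigma'\le n}\nu(\sigma')$. Using Lemma~\ref{lem:w}(b) again for $w(\widetilde F)$, we obtain
\[
\E(Z_1^*)^2\le2\bar w^2\sum_{\sigma\le\sigma'\le n}\nu(\sigma)\nu(\sigma')+C\lambda^{2d-2-\alpha}\le(\E Z_1)^2+C\lambda^{2d-2-\alpha},
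\]
since $\sum_\sigma\nu(\sigma)^2\le C\lambda^{2d-3}$. Together with~\eqref{eq:first}, this gives
\[
\E(Z_1^*-\E Z_1)^2=\E(Z_1^*)^2-(\E Z_1)^2+2\,\E Z_1\,\E[Z_1-Z_1^*]\le C\lambda^{2d-2-\alpha}.
\]
By~\eqref{eq:first} and Lemma~\ref{lem:w}(a), we conclude that $\E|f_q-\E f_q|\le C\lambda^{d-1-\alpha/2}$. Since $\alpha/2=1/(2d+4)$, Theorem~\ref{thm:main} follows from~\eqref{eq:mean}.\qed

\appendix
\section{Three classical results}\label{app}

\noindent(A1) \emph{The spectrum of the Kneser graph}~\cite{Lov}. Let $n\ge2k$ and join two $k$-subsets of $\{1,\dots,n\}$ if they are disjoint. On functions of mean zero, the transition operator of simple random walk on this graph has norm at most $k/(n-k)$.

\medskip\noindent(A2) \emph{The Erd\H os--Littlewood--Offord inequality}~\cite{Erd}. Let $|a_1|,\dots,|a_Q|\ge h>0$ and choose independent fair signs. Then $\sum_i\pm a_i$ lies in a given open interval of length $2h$ with probability at most $2^{-Q}\binom Q{\lfloor Q/2\rfloor}$.

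\medskip\noindent(A3) \emph{The cutting lemma}~\cite{CF}. For any $M$ hyperplanes in $\R^{j-1}$ and $1\le r\le M$, the space can be divided into at most $C_jr^{j-1}$ possibly unbounded simplices, the interior of each of which meets at most $M/r$ of the hyperplanes.

We use the following consequence. \emph{Let $B$ be a $j$-dimensional cone in $\R^j$, let $r\ge1$, and let the law of a random vector $Y\in\R^j$ charge no linear hyperplane. Then $B$ can be divided into at most $C_jr^{j-1}$ cones with disjoint interiors, each crossed by $Y$ with probability at most $1/r$.}

Indeed, the sets $\{y:y^\perp\text{ meets the interior of }B'\}$, indexed by the cones $B'$, form a Vapnik--Chervonenkis class. By~\cite{VC}, some large finite sample from the law of $Y$ approximates all their probabilities to within $1/(2r)$. Apply the cutting lemma with parameter $2r$ to the sampled hyperplanes in the affine span of the generators of $B$. Intersect each resulting simplex with $B$ and triangulate it into a bounded number of pieces. Finally, $Y^\perp$ can meet a cone away from $0$ without meeting its interior only by containing a generator, which has probability zero.

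\end{document}
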